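\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-nn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fraisse}{Fra\"iss\'e }
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oUr}{\mathbb{QU}_{\prec}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of Non-Genericity in Ordered Fra\"iss\'e Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Slutsky's theorem that
  topological similarity classes of pairs are meager in the
  automorphism groups of the ordered rationals and of the ordered
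  rational Urysohn space. A compactness argument replaces the
  liberation of partial isomorphisms, and a pigeonhole argument
  replaces Solecki's extension theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Baire category of conjugacy classes in the automorphism group of a
\Fraisse limit reflects the way its partial isomorphisms amalgamate;
see \cite{KR}. A linear order tends to obstruct genericity. Although
$\Aut(\Q)$ has a comeager conjugacy class, a theorem of Hodkinson,
presented in \cite{T}, says that its diagonal conjugacy classes of
pairs are all meager. Slutsky \cite{Sl} strengthened this by passing
to a coarser equivalence relation, due to Rosendal \cite{R}.

\begin{definition}
  Pairs $(f,g)$ and $(f',g')$ in a topological group are {\it
  topologically similar\/} if some isomorphism of topological groups
  $\langle f,g\rangle\to\langle f',g'\rangle$ sends $f$ to $f'$ and
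  $g$ to $g'$. The equivalence classes are the {\it two-dimensional
  similarity classes}.
\end{definition}

Write $\oUr$ for the randomly ordered rational Urysohn space. We prove
the following.

\begin{theorem-nn}[Slutsky]
  All two-dimensional similarity classes are meager in each of the
  groups $\Aut(\Q)$, $\Homeo^+([0,1])$ and $\Aut(\oUr)$.
\end{theorem-nn}

The difficulty is to show that a generic pair generates a non-discrete
group. For this, two given partial isomorphisms must be extended so
that a non-trivial word in them fixes a given finite set. In \cite{Sl}
the pair is cut into elementary components, which are ``liberated'' by
successive inductions. The metric is then handled by repeated
applications of Solecki's theorem on extending partial isometries
\cite{S}, with an inductive estimate of the resulting distances.
Kwiatkowska and Malicki \cite[Section 4]{KM1} gave a general argument
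leading from non-discreteness to meagerness, and recovered the theorem
for $\Q$ and $\oUr$ by quoting non-discreteness from \cite{Sl}. In
\cite[Section 5]{KM2} they extended Slutsky's method to other ordered
structures.

It is the proof of non-discreteness that is simplified here. We extend
the partial isomorphisms at the outset to two actions of the free
group. The first is on $[0,1]$, where compactness moves all the given
points at once towards the common fixed points. The second is on a
metric space, where an explicit word does the same job for distances.
A lexicographic order joins the two.

Several ingredients are borrowed. The form $u^{-1}su$ of the final
word, and the aim of reaching a free amalgam over the common fixed
points, come from \cite{Sl}. The category arguments follow \cite{Sl}
and \cite[Lemmas 4.1 and 4.2]{KM1}. Moving points towards the supremum
of an orbit is an idea used by Brin and Squier \cite{BS}, and the way
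we pass from points to tuples is familiar from proximal flows. The
metric action is the standard globalization of a partial action; see
Megrelishvili and Schr\"oder \cite{MS}. No result of these papers is
assumed below.

Section~\ref{sec:prelim} contains the preliminaries.
Section~\ref{sec:order} treats the rationals and the interval,
Section~\ref{sec:metric} constructs the metric action, and
Section~\ref{sec:urysohn} treats $\oUr$.

\section{\Fraisse Limits and Words}
\label{sec:prelim}

A {\it structure\/} will mean a linear order, or a linearly ordered
metric space with rational distances. A {\it partial isomorphism\/} is
an isomorphism between finite substructures. Throughout, $M$ is the
\Fraisse limit of the finite structures of one of these two kinds,
that is, $\Q$ or $\oUr$. Thus partial isomorphisms of $M$ extend to
automorphisms, and every finite extension of a finite $A\subseteq M$
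embeds into $M$ over $A$. The sets $U(p,q)$ of pairs of automorphisms
extending partial isomorphisms $p$ and $q$ form a base for
$\Aut(M)^2$.

A partial isomorphism $p$ of $M$ extends to any $x\notin\dom p$ in
infinitely many ways. Indeed, take one possible value $y$. In $\ran
p\cup\{y\}$ replace $y$ by any finite number of consecutive copies, at
a small rational distance from each other if there is a metric, and
embed the result into $M$ over $\ran p$.

Let $F$ be the free group on $s,t$. Its elements are identified with
reduced words in the {\it letters\/} $s^{\pm1},t^{\pm1}$. A word is
{\it positive\/} if it uses only $s$ and $t$. Substituting $p,q$ for
$s,t$ in a word $w$ gives a partial map $w(p,q)$, in which the
rightmost letter acts first. Reducing $w$ can only extend this map.

\begin{definition}
  A {\it system\/} $(A,p,q)$ consists of a finite structure $A$ with
  $|A|\ge2$ and partial isomorphisms $p,q$ of $A$ that have the same
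  domain and both fix $\min A$ and $\max A$. We always write $C$ for
  the set of their common fixed points. An action of $F$ by
  automorphisms on a structure $X\supseteq A$ {\it extends\/} the
  system if $s$ extends $p$ and $t$ extends $q$.
\end{definition}

Every non-empty open subset of $\Aut(M)^2$ contains $U(p,q)$ for a
system in $M$ with $\dom p$ containing any prescribed finite set. To
get one, restrict a pair from the open set to a large finite set, and
adjoin two common fixed points, one below and one above all points
involved. In $\oUr$, put them at a common large distance from those
points and from each other.

\begin{lemma}\label{lem:free}
  Every system $(A,p,q)$ in $M$ extends to an action on a substructure
  $X=FA$ of $M$ such that, for $a,b\in A$ and reduced $w$,
  \begin{equation}\label{eq:free}
    wa=b\iff w(p,q)(a)\text{ is defined and equals }b.
  \end{equation}
\end{lemma}

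\begin{proof}
  Start with $A$. At each step choose an existing point and a letter
  not yet defined at it, and extend that letter by sending the point
  to a new point of $M$. Arrange that every letter is eventually
  defined at every point. Each step attaches a leaf to the graph of
  $s$- and $t$-arrows. A path from $A$ to $A$ that uses a new arrow
  therefore backtracks at its most recently added vertex, so its label
  is not reduced.
\end{proof}

Call a sequence $(w_n)$ of reduced words {\it rich\/} if every reduced
word is a suffix of infinitely many $w_n$.

\begin{lemma}\label{lem:baire}
  Let $G$ be a Polish group such that
  \begin{enumerate}[(a)]
  \item for every open $V\ni1$, the pairs with $r(f,g)\in V$ for some
    $r\in F\setminus\{1\}$ are dense in $G^2$;
  \item for every rich sequence $(w_n)$, the pairs with
    $w_n(f,g)\to1$ form a meager set.
  \end{enumerate}
  Then all two-dimensional similarity classes in $G$ are meager.
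\end{lemma}

\begin{proof}
  Let $(V_n)$ be a decreasing open base at $1$, and let $(z_n)$ list
  each reduced word infinitely often. The sets in (a) are open, so a
  non-meager class contains a pair $(f,g)$ lying in all of them. For
  each $n$ choose a reduced $r\ne1$ with $r(f,g)$ so close to $1$ that
  the word $z_n^{-1}\ell^{-1}r\ell z_n$ evaluates into $V_n$ for all
  four letters $\ell$. At most three letters cause a cancellation in
  this word. Use a remaining letter, and call the word $w_n$. Then
  $(w_n)$ is rich and $w_n(f,g)\to1$. The same convergence holds
  throughout the similarity class, contrary to (b).
\end{proof}

\section{Similarity Classes in $\Aut(\Q)$ and $\Homeo^+([0,1])$}
\label{sec:order}

\begin{definition}
  A system $(A,p,q)$ {\it closes up\/} in a structure $X\supseteq A$
  if there are partial isomorphisms $p'\supseteq p$, $q'\supseteq q$
  of $X$ and $r\in F\setminus\{1\}$ with $r(p',q')(a)=a$ for all $a\in
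  A$.
\end{definition}

\begin{proposition}\label{prop:criterion}
  If every system in $M$ closes up in $M$, then all two-dimensional
  similarity classes in $\Aut(M)$ are meager.
\end{proposition}

\begin{proof}
  The hypothesis gives (a) of Lemma~\ref{lem:baire}. For (b), let
  $(w_n)$ be rich. The pairs with $f=1$ form a nowhere dense set, and
  any other pair with $w_n(f,g)\to1$ lies in one of the countably many
  closed sets
  \[
    K_{b,k}=\{(f,g): f(b)\ne b\text{ and }w_n(f,g)(b)=b
    \text{ for all }n\ge k\}.
  \]
  Suppose $K_{b,k}$ has interior. Then it contains $U(p,q)$ for a
  system with $b\in\dom p$, and $p(b)\neq b$. The iterates of $b$
  under $p$ are strictly monotone, so $p^{|A|}(b)$ is undefined.
  Choose $n\ge k$ such that $w_n$ ends in $s^{|A|}$. In the action of
  Lemma~\ref{lem:free} we have $w_nb\ne b$. Extending a large finite
  part of that action to automorphisms of $M$ gives a pair in
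  $U(p,q)\setminus K_{b,k}$, a contradiction.
\end{proof}

Say that a point $x$ {\it does not distinguish\/} $y$ from $y'$ if it
is strictly below both or strictly above both and, when there is a
metric, is equidistant from them.

\begin{lemma}\label{lem:closing}
  Let an action on $X$ extend the system $(A,p,q)$. Suppose that
  $w\in F$ has the following property.
  \begin{enumerate}
  \item[$(*)$] For each $a\in A\setminus C$ and $y\in X$, the point
    $t^mwa$ does not distinguish $y$ from $sy$ for all sufficiently
    large $m$.
  \end{enumerate}
  Then the system closes up in $X$.
\end{lemma}

\begin{proof}
  Let $Y$ consist of $A$ and all points visited when $w$ is applied to
  $A$ letter by letter. Take one $m>0$ that works in $(*)$ for all
  $a\in A\setminus C$ and $y\in Y$. Put $u=t^mw$ and
  \[
    p'=s|_Y\cup\mathrm{id}_{u(A\setminus C)},\qquad
    q'=t|_{Y\cup tY\cup\dots\cup t^mY}.
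  \]
  The choice of $m$ ensures that $p'$ is a well-defined partial
  isomorphism. For $a\in A$ we have $u(p',q')(a)=ua$, and $p'$ fixes
  this point; if $a\in C$, this is because $ua=a$. Hence the
  non-trivial element $r=u^{-1}su$ is as required.
\end{proof}

The next lemma provides $(*)$ for linear orders. The prefix $z$ will
be needed only in Section~\ref{sec:urysohn}.

\begin{lemma}\label{lem:interval}
  Let $(A,p,q)$ be a system in the linear order $[0,1]$ with $0,1\in
  A$, and let $z$ be a positive word. The system extends to an action
  on $[0,1]$ whose set of global fixed points is $C$, and in which
  some reduced word $w$ beginning with $z$ satisfies $(*)$.
\end{lemma}

\begin{proof}
  Let $t$ act as a piecewise linear homeomorphism extending $q$, with
  slope $1/2$ near each point of $C$ and with no piece of slope $1$.
  It has finitely many fixed points, and $C$ has an open neighborhood
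  $W$ such that $t^mx$ converges to a point of $C$ for every $x\in W$.
  Let $s$ act as a homeomorphism that extends $p$ and moves every
  fixed point of $t$ outside $C$. This is possible: those in $\dom
  p=\dom q$ are already moved by $p$, and the others can be added to
  $\dom p$ one at a time, each having an interval of possible images.
  The set of global fixed points is now $C$. In particular, the
  supremum of every orbit lies in $C$.

  List $A$ as a tuple in $[0,1]^{|A|}$. In the closure of its
  $F$-orbit choose a tuple $\bar x$ with as many coordinates in $C$ as
  possible. If $x_i\notin C$, take $v_j\in F$ with $v_jx_i\to\sup
  Fx_i$. A subsequence of $v_j\bar x$ converges, and its limit has
  more coordinates in $C$, which is impossible. So $\bar x\in
  C^{|A|}$, and hence $vA\subseteq W$ for some $v\in F$.

  As $L\to\infty$, the points of $t^LvA$ converge to points of $C$.
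  Since $z$ is continuous and fixes $C$, so do the points of $zt^LvA$.
  Choose $L$ larger than the length of $v$ such that $w=zt^Lv$ maps
  $A$ into $W$. The reduced form of $w$ begins with $z$.

  Let $a\in A\setminus C$. Then $t^mwa$ converges to some $c\in C$ and
  never equals $c$. For any $y$, the points $y$ and $sy$ are both
  below $c$, both above $c$, or both equal to $c$. In each case $(*)$
  follows.
\end{proof}

\begin{theorem}
  All two-dimensional similarity classes in $\Aut(\Q)$ are meager.
\end{theorem}

\begin{proof}
  Identify a given system in $\Q$ with one in $[0,1]$ having endpoints
  $0$ and $1$. It closes up in $[0,1]$ by Lemmas~\ref{lem:interval}
  and~\ref{lem:closing}. The finitely many points involved embed into
  $\Q$ over $A$, so Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection*{The group of the interval}
Give $H=\Homeo^+([0,1])$ the uniform topology. This subsection is not
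used later.

\begin{theorem}
  All two-dimensional similarity classes in $H$ are meager.
\end{theorem}

\begin{proof}
  Every non-empty open subset of $H^2$ contains all extensions of some
  system with $C=\{0,1\}$ and with arbitrarily small gaps in $A$:
  restrict one of its pairs to a fine grid and perturb the interior
  values. This system closes up in $[0,1]$, and an element of $H$
  fixing $A$ is within the largest gap of the identity. This proves
  (a) of Lemma~\ref{lem:baire}.

  For (b), let $(w_n)$ be rich. It suffices to show that each closed
  set
  \[
    \{(f,g): w_n(f,g)(1/2)\le3/4\text{ for all }n\ge k\}
  \]
  misses some extension of each such system. Fix $\beta\in(3/4,1)$
  above $A\setminus\{1\}$. In the action of Lemma~\ref{lem:interval}
  the orbit of $1/2$ has supremum $1$. Let $v$ be a shortest word with
  $v(1/2)>\beta$, and add to $p,q$ the arrows used in computing
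  $v(1/2)$. This last point is the largest one in use apart from $1$,
  and the only letter defined at it is the inverse of the letter just
  applied. Choose $n\ge k$ such that $w_n$ ends in $v$. As $w_n$ is
  reduced, we can extend each of its remaining letters in turn by
  sending the current point to a larger point below $1$. The maps stay
  increasing, and their piecewise linear extensions satisfy
  $w_n(f,g)(1/2)>3/4$.
\end{proof}

\section{Extending Partial Isometries}
\label{sec:metric}

Fix a system $(A,p,q)$ in $\oUr$, and let $d$ be the metric of $A$.
Let $\delta$ be its least positive distance, choose an integer $N$
with $N\delta>2\diam A$, and put
\begin{equation}\label{eq:z}
  z=\bigl(t^{|A|}s^{|A|}\bigr)^N.
\end{equation}
Take the action on $X=FA$ from Lemma~\ref{lem:free}. We discard the
metric that $X$ inherits from $\oUr$ and construct another.

\begin{lemma}\label{lem:metric}
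  There is an $F$-invariant rational metric $\rho$ on $X$ extending
  $d$ such that
  \[
    \rho(ua,vb)=\min_{c\in C}\bigl(d(a,c)+d(c,b)\bigr)
  \]
  whenever $a,b\in A$ and the reduced form of $v^{-1}u$ contains $z$
  as a subword.
\end{lemma}

\begin{proof}
  Regard the letters as the partial isometries $p^{\pm1},q^{\pm1}$ of
  $A$. A {\it chain\/} from $a$ to $b$ along a word
  $w=\ell_k\cdots\ell_1$ is a choice of points $x_i\in\dom\ell_i$. Its
  {\it jumps\/} are the numbers
  \[
    d(a,x_1),\quad d(\ell_1x_1,x_2),\quad\dots,\quad
    d(\ell_{k-1}x_{k-1},x_k),\quad d(\ell_kx_k,b);
  \]
  for $k=0$ there is the single jump $d(a,b)$. Let $d_w(a,b)$ be the
  least possible sum of jumps. Constant chains at points of $C$ show
  that
  \begin{equation}\label{eq:bound}
    d_w(a,b)\le\min_{c\in C}\bigl(d(a,c)+d(c,b)\bigr)<N\delta.
  \end{equation}

  Deleting a subword $\ell^{-1}\ell$ does not increase $d_w$, because
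  \[
    d(y,x)+d(\ell x,x')+d(\ell^{-1}x',y')
    =d(y,x)+d(x,\ell^{-1}x')+d(\ell^{-1}x',y')\ge d(y,y').
  \]
  So, with all subscripts read as reduced words, reversing and
  concatenating chains gives
  \[
    d_{w^{-1}}(b,a)=d_w(a,b),\qquad
    d_{vw}(a,e)\le d_w(a,b)+d_v(b,e).
  \]
  Hence $((u,a),(v,b))\mapsto d_{v^{-1}u}(a,b)$ is an invariant
  pseudometric on $F\times A$. It vanishes exactly when
  $(v^{-1}u)(p,q)(a)=b$, which by \eqref{eq:free} means $ua=vb$.
  Therefore $\rho(ua,vb)=d_{v^{-1}u}(a,b)$ defines an invariant
  rational metric on $X$ extending $d$.

  Suppose now that $w$ contains $z$, and take an optimal chain along
  $w$. By \eqref{eq:bound}, fewer than $N$ of its jumps are non-zero.
  So all jumps inside one of the $N$ blocks $t^{|A|}s^{|A|}$ vanish,
  and $q^{|A|}p^{|A|}$ is defined at some point $c$ of the chain. An
  increasing partial map of $A$ can be iterated $|A|$ times only at a
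  fixed point, so $c\in C$. Letters preserve the distance to $c$, and
  a jump changes it by at most the size of the jump. Thus the jumps
  before $c$ sum to at least $d(a,c)$, and those after it to at least
  $d(c,b)$. The first inequality in \eqref{eq:bound} is therefore an
  equality.
\end{proof}

\section{Similarity Classes for the Ordered Urysohn Space}
\label{sec:urysohn}

It remains to combine the two actions.

\begin{lemma}\label{lem:urysohn}
  Every system $(A,p,q)$ in $\oUr$ closes up in $\oUr$.
\end{lemma}

\begin{proof}
  Let $X$, $z$ and $\rho$ be as in Section~\ref{sec:metric}, and let
  $<$ be the invariant order that $X$ inherits from $\oUr$. Identify
  the ordered set $A$ with a subset of $[0,1]$ containing $0$ and $1$.
  Applied with the word \eqref{eq:z}, Lemma~\ref{lem:interval} gives
  an action on $[0,1]$ and a reduced word $w$ beginning with $z$.

  By \eqref{eq:free}, an equality $ua=vb$ in $X$ holds in every action
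  extending the system. Our identification therefore extends to an
  equivariant map $\pi\colon X\to[0,1]$. Reorder $X$ by
  \[
    x\prec y\iff \pi(x)<\pi(y),\ \text{ or }\ \pi(x)=\pi(y)
    \text{ and }x<y.
  \]
  This linear order is invariant and agrees with $<$ on $A$, so the
  action on $(X,\rho,\prec)$ extends the system.

  We check $(*)$ for this action. Let $a\in A\setminus C$ and $y=vb$,
  where $b\in A$. For large $m$ the point $\pi(t^mwa)$ is strictly on
  the same side of $\pi(y)$ and $\pi(sy)$, by
  Lemma~\ref{lem:interval}. Hence $t^mwa$ is strictly on the same side
  of $y$ and $sy$. Moreover, once $m$ exceeds the length of $v$,
  cancellation in $v^{-1}t^mw$ and in $(sv)^{-1}t^mw$ does not reach
  $w$, so both reduced words contain $z$. By Lemma~\ref{lem:metric},
  \[
    \rho(t^mwa,y)=\min_{c\in C}\bigl(d(a,c)+d(c,b)\bigr)
    =\rho(t^mwa,sy).
  \]
  By Lemma~\ref{lem:closing} the system closes up in $(X,\rho,\prec)$.
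  Embed the finitely many points involved into $\oUr$ over $A$.
\end{proof}

\begin{theorem}
  All two-dimensional similarity classes in $\Aut(\oUr)$ are meager.
\end{theorem}

\begin{proof}
  Combine Lemma~\ref{lem:urysohn} with
  Proposition~\ref{prop:criterion}.
\end{proof}

\begin{remark}
  The ordered random graph, also considered in \cite{Sl}, is covered
  by the same proof. Use only the non-zero distances $1$ and $2$, and
  replace $\rho$ by $\min(\rho,2)$ in the proof of
  Lemma~\ref{lem:urysohn}.
\end{remark}

\end{document}
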